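\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rng}{rng}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{{\restriction}}

\title[Lifts after the discrete Magidor product]{A short proof of the
classification of lifts after the discrete Magidor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Benhamou and Goldberg classifying the
countably complete extensions of a sum of normal ultrafilters after a discrete
Magidor product of Prikry forcings. The proof shows that each extension is
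generated by the ground model ultrafilter and one explicit set. We also confirm
their conjecture that an ultrafilter on a strongly compact cardinal can have
uncountably many lifts.
\end{abstract}
\maketitle

\section{Introduction}
Magidor \cite{Magidor} showed how to iterate Prikry forcing along a set $\Delta$
of measurable cardinals. The normal measures of the resulting model were
determined by Ben-Neria \cite{BenNeria} for forcing over the core model, and by
Kaplan \cite{Kaplan} for more general ground models. If $\Delta$ is
\textit{discrete}, meaning that $\sup(\Delta\cap\gamma)<\gamma$ for all
$\gamma\in\Delta$, the iteration is a product, and a normal measure on a
cardinal outside $\Delta$ generates a normal measure in the extension.

Benhamou and Goldberg \cite{BG} discovered that a sum of two normal measures can
nevertheless have infinitely many countably complete extensions. Their main
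theorem \cite[Theorem 5.7, summarized in Theorem 1.5]{BG} lists the extensions
of any finite sum of normal measures and describes their ultrapowers. They use
it to separate the Ultrapower Axiom from its weak form. The purpose of this
paper is to give a simpler proof of that theorem.

Fix a discrete set $\Delta$ of measurable cardinals, normal measures
$\vec U=\langle U_\gamma:\gamma\in\Delta\rangle$, and a $V$-generic filter $G$
for the associated Magidor product. Let $(D_0,\dots,D_{n-1})$ be an internal
iteration of $V$ by normal measures on cardinals
$\delta_0<\dots<\delta_{n-1}$, with iteration maps $j_{0m}$. Its \textit{sum}
$W=\Sigma(D_0,\dots,D_{n-1})$ is the ultrafilter derived from $j_{0n}$ using
$(\delta_0,\dots,\delta_{n-1})$, so the ultrapower $j_W:V\to V_W$ is $j_{0n}$.
Put
\[
d=\{m<n:\delta_m\in j_{0m}(\Delta)\},\qquad
d'=\{m\in d:D_m=j_{0m}(\vec U)_{\delta_m}\}.
\]
Call $W$ \textit{degenerate} if some $\delta_m$ lies in the pointwise image
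$j_{0m}[\Delta]$. This never happens when $\Delta\subseteq\kappa$ and $W$ is
$\kappa$-complete, which is the setting of the construction in \cite{BG}.

To $u:d'\to\{0,1\}$ and $x:d\to\omega$ we attach a set $T^u_x$ of tuples
$(\alpha_0,\dots,\alpha_{n-1})$ (Definition \ref{def:type}). It says that the
Prikry sequence relevant to $\alpha_m$ has $x(m)$ points between $\alpha_{m-1}$
and $\alpha_m$, and contains $\alpha_m$ just when $u(m)=1$.

\begin{theorem}\label{thm:main}
If $W$ is degenerate, it has no countably complete extension in $V[G]$.
Otherwise the following hold.
\begin{enumerate}
\item For all $u:d'\to\{0,1\}$ and $x:d\to\omega$, the family
$W\cup\{T^u_x\}$ generates a $\delta_0$-complete ultrafilter $W^u_x$ in $V[G]$.
\item The $W^u_x$ are distinct, and every countably complete
$V[G]$-ultrafilter extending $W$ is one of them.
\item $j_{W^u_x}\res V=i\circ e\circ j_W$, where $e:V_W\to P$ is a finite
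external iteration by normal measures and $i$ is the complete iteration of $P$
(Definition \ref{def:complete}).
\item If $\Delta\subseteq\kappa\le\delta_0$, then $i$ is an iteration of normal
measures defined inside $P$, and $W^u_x$ is the ultrafilter
$\Sigma(D_0,\dots,D_{n-1})^u_x$ of \cite{BG}.
\end{enumerate}
\end{theorem}

The proof in \cite{BG}, the only earlier one we know of, adds the measures $D_m$
one at a time. At each step the next measure must be located inside a
transfinite iterate, and that iterate must then be rebuilt. This calls for a
generation theorem for mild ultrafilters, a lemma of Mitchell on ultrapowers of
complete iterates, an analysis of the extensions of the pointwise image of a
measure, and a three-case verification that various iterations commute.

We need none of these. To identify an extension, we adjoin to its seed the
finitely many Prikry points counted by $x$. By normality, the longer tuple is a
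seed for an explicit ultrafilter $W_x\in V$, and every other new Prikry point
belongs to each measure one set definable from that tuple. One application of
the Prikry property in $V_{W_x}$ then determines the extension. No transfinite
iteration occurs in this argument. The complete iteration is used just once, to
show that the extension exists and to compute its ultrapower. Apart from
textbook facts, we quote only the Prikry property and Fuchs's genericity
criterion.

Several ingredients are borrowed. The parameters $u,x$, their informal meaning,
and the model $P$ (which is our $V_{W_x}$) are from \cite{BG}. Extending an
ultrafilter by means of direct extensions in its ultrapower goes back to Magidor
\cite{Magidor}. The complete iteration comes from Mitchell \cite{Skies} and
Fuchs \cite{Fuchs}, and Proposition \ref{prop:lift} is a variant, with a finite
stem added, of the canonical extension in \cite[\S3.1]{BG}. Our use of
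indiscernibles over hulls follows the language of the covering lemma
\cite{Covering}. For discrete products of closed forcings, Kaplan
\cite{KaplanUA} has proved by fusion that the powers of a normal measure
generate ultrafilters, an analogue of part of the case $d=\emptyset$.

The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{sec:prel} fixes notation for the forcing and for sums.
\item Section~\ref{sec:complete} lifts embeddings along the complete iteration.
\item Section~\ref{sec:class} proves Theorem \ref{thm:main}. The main argument
is in \S\ref{sub:unique}.
\item Section~\ref{sec:app} gives some consequences, including a proof of the
conjecture in \cite[\S7]{BG}.
\item Section~\ref{sec:prob} states a question.
\end{itemize}

\section{Preliminaries}\label{sec:prel}
\subsection{The discrete Magidor product}
The \textit{block} of $\gamma\in\Delta$ is the open interval
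$I_\gamma=(\sup(\Delta\cap\gamma),\gamma)$. The blocks are disjoint and
$I_\gamma\in U_\gamma$. Let $I$ be their union, and let
\[
F=\{A\subseteq I: A\cap\gamma\in U_\gamma\text{ for all }\gamma\in\Delta\}.
\]
The forcing $\mathbb P$ consists of the pairs $(t,A)$ with $t\subseteq I$ finite
and $A\in F$, where $(t',A')\le(t,A)$ if $t\subseteq t'\subseteq t\cup A$ and
$A'\subseteq A$. The conditions in which $A$ lies above $t$ within each block
are dense, and they form the usual Magidor product below the condition
$\langle(\emptyset,I_\gamma):\gamma\in\Delta\rangle$. A generic filter whose
stems have union $C$ is equal to
\[
G_C=\{(t,A)\in\mathbb P: t\subseteq C\subseteq t\cup A\}.
\]

\begin{theorem}[Prikry property, \cite{Magidor}; see also \cite{Gitik}]
\label{thm:prikry}
For each $(t,A)\in\mathbb P$ and each sentence of the forcing language, there is
$B\subseteq A$ in $F$ such that $(t,B)$ decides the sentence.
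\end{theorem}

\begin{theorem}[Fuchs {\cite[Theorem 1]{Fuchs}}]\label{thm:fuchs}
Let $I$, $F$ and $\mathbb P$ be defined as above in a transitive model $M$ of
\textnormal{ZFC}, and let $C$ be any subset of $I$. Then $G_C$ is $M$-generic if
and only if $C$ meets every block in an infinite set and $C\setminus A$ is
finite for every $A\in F$.
\end{theorem}

In this situation $C_\gamma=C\cap I_\gamma$ is cofinal in $\gamma$ and has order
type $\omega$. A generic for the usual product has only finitely many Prikry
points outside their own blocks, and deleting them does not change the
extension. We therefore assume that $G=G_C\subseteq\mathbb P$.

Given an elementary embedding $j$ of $V$, a member of $j(\Delta)$ is
\textit{old} if it is in $j[\Delta]$ and \textit{new} otherwise. An embedding
$j:V\to M$ definable in $V$ is \textit{tame} if $j^{-1}[B]\in F$ for all
$B\in j(F)$. Equivalently, $j^{-1}[B]\in U_\gamma$ whenever $\gamma\in\Delta$
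and $B\in j(U_\gamma)$. This is automatic if $\Delta\subseteq\crit(j)$, so the
next lemma is not needed in the setting of \cite{BG}.

\begin{lemma}\label{lem:tame}
If $j:V\to M$ is tame and $E\in M$ is a normal measure on
$\epsilon\notin j[\Delta]$, then $j_E\circ j$ is tame. Tameness is also
preserved at limit stages of an iteration.
\end{lemma}
\begin{proof}
Let $U=j(U_\gamma)$ and $B\in j_E(U)$. It suffices to see that
$j_E^{-1}[B]\in U$. If $j(\gamma)<\epsilon$, then $j_E^{-1}[B]=B\in U$. If
$j(\gamma)>\epsilon$, write $B=[f]_E$ with $f:\epsilon\to U$. Then
$j_E^{-1}[B]\supseteq\bigcap\rng(f)\in U$. In a direct limit, each $B$ is the
image of a set from an earlier model, and the two sets have the same preimage
in $V$.
\end{proof}

\subsection{Sums of normal measures}
Fix a cardinal $\lambda$ above $\sup\Delta$ and $\delta_{n-1}$, and regard $W$
as an ultrafilter on $\lambda^n$. Choose a function $D$ that assigns to each
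$a\in\lambda^{<n}$ a normal measure $D(a)$ on a cardinal $\delta(a)<\lambda$,
with $D_m=j_{0m}(D)(\delta_0,\dots,\delta_{m-1})$. We may arrange that
$\delta(a)\in\Delta$ whenever the length of $a$ is in $d$, and that
$D(a)=U_{\delta(a)}$ whenever it is in $d'$. Writing $\forall^E\xi$ for ``for
$E$-almost all $\xi$'', \L o\'s's theorem gives
\begin{equation}\label{eq:sum}
A\in W\iff
\forall^{D(\emptyset)}\xi_0\ \forall^{D(\xi_0)}\xi_1\cdots
\forall^{D(\xi_0,\dots,\xi_{n-2})}\xi_{n-1}\ \ \vec\xi\in A.
\end{equation}
Conversely, an ultrafilter that is defined by such a string of quantifiers and
concentrates on increasing tuples is the sum of an internal iteration of normal
measures with increasing critical points.\footnote{Requiring the critical points
to increase costs nothing up to isomorphism of ultrafilters. If
$\delta_{m+1}\le\delta_m$, replace $(D_m,D_{m+1})$ by
$(D_{m+1},j_{D_{m+1}}(D_m))$. This preserves the composite embedding and swaps
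two adjacent coordinates of the seed that were out of order. Finitely many such
swaps sort the seed.}

Note that $W$ is degenerate exactly when, for some $m<n$ and $\gamma\in\Delta$,
we have $\delta(\vec\xi\res m)=\gamma$ for $W$-almost all $\vec\xi$. In that
case the countably many sets $\{\vec\xi:\nu<\xi_m<\gamma\}$, for
$\nu\in C_\gamma$, belong to $W$ and have empty intersection. This proves the
first sentence of Theorem \ref{thm:main}. \textit{From now on $W$ is
nondegenerate.}

\section{The complete iteration}\label{sec:complete}
In this section $j:V\to P$ is any tame ultrapower embedding by a countably
complete ultrafilter on a set of size at most $\lambda$.

\begin{definition}\label{def:complete}
The \textit{complete iteration} $\langle N_\xi,i_{\eta\xi}\rangle$ of $P$ starts
from $N_0=P$ and takes direct limits at limit stages. Put
$J_\xi=i_{0\xi}\circ j$. At stage $\xi$, let $\nu_\xi$ be the least new member
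of $J_\xi(\Delta)$ whose block contains only finitely many of the ordinals
$\nu_\eta$ with $\eta<\xi$, and let $N_{\xi+1}$ be the ultrapower of $N_\xi$ by
$J_\xi(\vec U)_{\nu_\xi}$. If there is no such member, stop.
\end{definition}

This is a linear iterated ultrapower of $V$, so its models are well-founded
\cite[Chapter 19]{Jech}. Each $J_\xi$ has the same critical point as $j$, since
smaller ordinals cannot be new. If $\Delta\subseteq\kappa\le\crit(j)$, the old
members of $J_\xi(\Delta)$ are just those below $\kappa$. The iteration is then
defined inside $P$, and it is the complete iteration above $\kappa$ of
\cite{BG}.

\begin{lemma}\label{lem:iteration}
The $\nu_\xi$ increase, and $\nu_\eta$ lies in the block of
$i_{\eta\xi}(\nu_\eta)$ whenever $\eta<\xi$. The iteration stops.
\end{lemma}
\begin{proof}
Suppose the critical points increase before stage $\xi$, and let $\eta<\xi$. The
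set $J_\eta(\Delta)\cap\nu_\eta$ is bounded in $\nu_\eta=\crit(i_{\eta\xi})$, so
\[
J_\xi(\Delta)\cap i_{\eta\xi}(\nu_\eta)=J_\eta(\Delta)\cap\nu_\eta .
\]
Hence $\nu_\eta$ is in the block of $i_{\eta\xi}(\nu_\eta)$. The members of the
displayed set were ineligible at stage $\eta$ and remain so. Thus
$\nu_\xi\ge i_{\eta\xi}(\nu_\eta)>\nu_\eta$ if $\nu_\xi$ is defined.

Suppose the iteration runs for $\Theta=(2^\lambda)^+$ steps. Counting
representing functions gives $J_\eta(\lambda)<\Theta$ for $\eta<\Theta$. By
Fodor's lemma there are $\eta$ and $\gamma$ with $\nu_\xi=i_{\eta\xi}(\gamma)$
for $\Theta$ many $\xi$. At a stage $\xi$ of this kind preceded by infinitely
many others, the block of $\nu_\xi$ contains infinitely many earlier critical
points, a contradiction.
\end{proof}

Let $\theta$ be the last stage, and put $N=N_\theta$, $i=i_{0\theta}$ and
$J=i\circ j$. If $\gamma\in j(\Delta)$ and $\nu_\xi$ is in the block of
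$i(\gamma)$, then $i_{\xi\theta}(\nu_\xi)=i(\gamma)$ by the lemma. Consequently
\begin{equation}\label{eq:above}
\nu_\xi=i_{0\xi}(\gamma),\quad\text{and}\quad
i(\beta)=i_{0\xi}(\beta)<\nu_\xi\text{ for all }\beta<\gamma.
\end{equation}

\begin{proposition}\label{prop:lift}
Let $s\subseteq\bigcap_{A\in F}j(A)$ be finite, and let
\[
C^*=J[C]\cup i[s]\cup\{\nu_\xi:\xi<\theta\}.
\]
Then $C^*$ is generic over $N$ for $J(\mathbb P)$, and $J$ lifts to
$J^*:V[G]\to N[C^*]$ with $J^*(C)=C^*$. No proper elementary substructure of
$N[C^*]$ includes $i[P]\cup\{C^*\}$.
\end{proposition}
\begin{proof}
Since the measures applied are normal and their critical points increase,
\begin{equation}\label{eq:in}
\nu_\zeta\in i_{\eta\xi}(B)\quad\text{whenever }\eta\le\zeta<\xi
\text{ and }B\in J_\eta(F).
\end{equation}
We show by induction on $\xi\le\theta$ that $\{\nu_\zeta:\zeta<\xi\}\setminus B$
is finite for all $B\in J_\xi(F)$. If $\xi$ is a limit, write
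$B=i_{\eta\xi}(B')$, and use the induction hypothesis for $\zeta<\eta$ and
\eqref{eq:in} for $\zeta\ge\eta$. To pass from $\xi$ to $\xi+1$, let
$(\rho,\nu_\xi)$ be the block of $\nu_\xi$. Since $\rho<\nu_\xi$, each
$B\in J_{\xi+1}(F)$ agrees below $\rho$ with a member of $J_\xi(F)$. This
suffices, because all but finitely many $\nu_\zeta$ with $\zeta\le\xi$ are below
$\rho$.

By Lemma \ref{lem:tame}, $J$ is tame, so $J[C]\setminus B$ is also finite for
all $B\in J(F)$. Every old block contains infinitely many points of $J[C]$, and
every new block contains infinitely many $\nu_\xi$. By Theorem \ref{thm:fuchs},
$C^*$ is generic. If $(t,A)\in G$, then
$J(t)\subseteq C^*\subseteq J(t)\cup J(A)$ by \eqref{eq:in} and the assumption
on $s$. So $J$ lifts.

Suppose $i[P]\cup\{C^*\}\subseteq Y\prec N[C^*]$. If $\nu_\eta\in Y$ for all
$\eta<\xi$, then $i_{\xi\theta}[N_\xi]\subseteq Y$, and in particular
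$\gamma=i_{\xi\theta}(\nu_\xi)\in Y$. Then $Y$ contains each point of the
$\omega$-sequence $C^*_\gamma$, so $\nu_\xi\in Y$. By induction $Y$ contains all
the critical points. Hence $N\subseteq Y$, and $Y=N[C^*]$.
\end{proof}

\section{Classification of the extensions}\label{sec:class}
\subsection{Constructing the extensions}\label{sub:exist}
\begin{definition}\label{def:type}
Let $T\in W$ be the set of increasing tuples $a=(\alpha_0,\dots,\alpha_{n-1})$
with $\alpha_m<\delta(a\res m)$ for all $m$. For $u:d'\to\{0,1\}$ and
$x:d\to\omega$, let $T^u_x$ be the set of $a\in T$ such that
\begin{itemize}
\item for $m\in d$, the set $C_{\delta(a\res m)}$ has exactly $x(m)$ points in
$(\alpha_{m-1},\alpha_m)$;
\item for $m\in d'$, $\alpha_m\in C_{\delta(a\res m)}$ if and only if $u(m)=1$.
\end{itemize}
\end{definition}
Here $0\notin d$ by nondegeneracy. Bounded parts of each $C_\gamma$ are finite,
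so \textit{the sets $T^u_x$ partition $T$ into countably many pieces.}

Fix $u$ and $x$. For each $m\in d$, insert into \eqref{eq:sum}, immediately
before the quantifier on $\xi_m$, a string of $x(m)$ quantifiers on fresh
variables, each using the measure $U_{\delta(\xi_0,\dots,\xi_{m-1})}$. The
longer string defines an ultrafilter $W_x\in V$ on tuples of length
$\ell=n+\sum_{m\in d}x(m)$. It concentrates on increasing tuples, since the
measures inserted before $\xi_m$ live on the same cardinal as the measure for
$\xi_m$. Let $D^x$ be the function listing its measures, as $D$ does for $W$.

For an $\ell$-tuple $b$, let $\pi(b)$ be the tuple of its $n$ original
coordinates. Let $\sigma(b)$ be the set consisting of its inserted coordinates
and those $\pi(b)_m$ with $m\in d'$ and $u(m)=1$. Let $j_x:V\to P$ be the
ultrapower by $W_x$, and put
\[
b_x=[\id]_{W_x},\qquad a_x=\pi(b_x),\qquad s_x=\sigma(b_x).
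\]
The map $\pi$ projects $W_x$ to $W$, so there is a factor embedding
$e:V_W\to P$ with $e\circ j_W=j_x$ and $e([\id]_W)=a_x$. The sum $W_x$ is
nondegenerate because $W$ is, so $j_x$ is tame by Lemma \ref{lem:tame}. Each
coordinate selected by $\sigma$ is governed by a measure from $\vec U$, so
$s_x\subseteq j_x(A)$ for all $A\in F$.

\begin{lemma}\label{lem:external}
The map $e$ is a finite external iteration by normal measures.
\end{lemma}
\begin{proof}
For $r\le\ell$ let $Z_r=\{j_x(f)(a_x,b_x\res r):f\in V\}\prec P$. Then
$Z_0=\rng(e)$ and $Z_\ell=P$. Let $r<\ell$ and $\beta=b_x(r)$. The iteration map
from the $r$th model of the sum $W_x$ to $P$ has critical point $\beta$ and
range included in $Z_r$, so $\beta\subseteq Z_r$. If $\beta\in Z_r$, then
$Z_r=Z_{r+1}$. Otherwise the inclusion $Z_r\subseteq Z_{r+1}$ collapses to an
embedding with critical point $\beta$ whose target is generated by its range and
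$\beta$. Such an embedding is the ultrapower by its derived normal measure.
\end{proof}

Apply Proposition \ref{prop:lift} to $j_x$ and $s_x$, obtaining $i:P\to N$ and
$J^*:V[G]\to N[C^*]$. Let $W^u_x\in V[G]$ be the ultrafilter derived from $J^*$
using $i(a_x)$.

\begin{proposition}\label{prop:exist}
$W^u_x$ is a $\delta_0$-complete ultrafilter including $W\cup\{T^u_x\}$. Its
ultrapower embedding is $J^*$, and $[\id]_{W^u_x}=i(a_x)$.
\end{proposition}
\begin{proof}
Since $J^*$ extends $i\circ e\circ j_W$ and has critical point $\delta_0$, the
ultrafilter extends $W$ and is $\delta_0$-complete. Write
$a_x=(\alpha_0,\dots,\alpha_{n-1})$, let $m\in d$, and let
$\gamma=j_x(\delta)(a_x\res m)$. By nondegeneracy $\gamma$ is new, so $J[C]$
misses the block of $i(\gamma)$. By \eqref{eq:above}, the critical points in
this block are above $i(\alpha_m)$. So the points of $C^*_{i(\gamma)}$ in
$(i(\alpha_{m-1}),i(\alpha_m)]$ are those contributed by $i[s_x]$. They are the
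images of the $x(m)$ coordinates inserted before $\alpha_m$, together with
$i(\alpha_m)$ if $m\in d'$ and $u(m)=1$. Thus $i(a_x)\in J^*(T^u_x)$.

The hull $Y=\{J^*(f)(i(a_x)):f\in V[G]\}$ contains $C^*$ and each of these
cardinals $i(\gamma)$, hence each point of $C^*_{i(\gamma)}$. So $i(b_x)\in Y$,
and $i[P]\subseteq Y$. By Proposition \ref{prop:lift}, $Y=N[C^*]$, which gives
the second assertion.
\end{proof}

\subsection{Uniqueness of the extensions}\label{sub:unique}
This subsection does not use Section \ref{sec:complete}. Let
$\overline W\in V[G]$ be any ultrafilter including $W\cup\{T^u_x\}$. Let $j$ be
its ultrapower embedding, let $\overline N=j(V)$, and write
\[
a=(\alpha_0,\dots,\alpha_{n-1})=[\id]_{\overline W},\qquad
\overline D_m=j(D)(a\res m),\qquad \overline\delta_m=j(\delta)(a\res m).
\]
We do not assume that $\overline N$ is well-founded. Ordinals, blocks and
measures are taken in the sense of $\overline N$. Because
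$W\subseteq\overline W$, we have $m\in d$ exactly when
$\overline\delta_m\in j(\Delta)$. In that case $\overline\delta_m$ is new, and
$m\in d'$ exactly when $\overline D_m=j(\vec U)_{\overline\delta_m}$. A
\textit{new Prikry point} is a member of $j(C)\setminus j[C]$.

For a collection $Z$ of ordinals below $j(\lambda)$, let
\[
H(Z)=\{j(f)(z):f\in V,\ z\text{ a finite tuple from }Z\}\prec\overline N .
\]
In particular, $H(\beta)$ is generated by the ordinals below $\beta$. We say
that $\beta$ is an \textit{indiscernible} for a normal measure $E$ if
$E\in H(\beta)$ and $\beta$ belongs to every set in $E\cap H(\beta)$.

\begin{lemma}\label{lem:ind}\
\begin{enumerate}
\item An ordinal $\beta$ is an indiscernible for at most one measure. That
measure lives on the least ordinal $\epsilon\ge\beta$ in $H(\beta)$, and
$\epsilon>\beta$.
\item $\alpha_m$ is an indiscernible for $\overline D_m$.
\item A new Prikry point $\nu$ in the block of $\gamma$ is an indiscernible for
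$j(\vec U)_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the measure lives on $\epsilon$, then $\beta\in(\xi,\epsilon)$ for all
$\xi\in H(\beta)\cap\epsilon$. This identifies $\epsilon$. Two distinct measures
on $\epsilon$ in $H(\beta)$ contain disjoint sets in $H(\beta)$, and $\beta$
cannot belong to both.

For (2) and (3), given a function $f\in V$ on $\lambda^{<\omega}$ and a normal
measure $E$ on $\epsilon<\lambda$, consider the diagonal intersection
\[
f^*(E)=\{\xi<\epsilon:\xi\in f(z)\text{ for all }z\in\xi^{<\omega}
\text{ with }f(z)\in E\}\in E.
\]
An ordinal $\beta$ is an indiscernible for a normal measure $E\in H(\beta)$ as
soon as $\beta\in j(f^*)(E)$ for all $f$.

(2) We have $\overline D_m\in H(\alpha_m)$ since $a$ is increasing, and
$\{\vec\xi:\xi_m\in f^*(D(\vec\xi\res m))\}\in W$ by \eqref{eq:sum}.

(3) We have $\gamma\in H(\nu)$, since $\gamma$ is definable from $j(\Delta)$ and
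the left endpoint of its block. The set
$A=\bigcup_{\mu\in\Delta}(f^*(U_\mu)\cap I_\mu)$ is in $F$. So $C\setminus A$
is finite, whence $j(C)\setminus j(A)\subseteq j[C]$ and $\nu\in j(A)$.
\end{proof}

Let $s$ be the collection of new Prikry points $\nu$ such that some
$\alpha_m\ge\nu$ lies in the same block as $\nu$.

\begin{lemma}\label{lem:seed}
The set $s\cup\{\alpha_0,\dots,\alpha_{n-1}\}$ has $\ell$ elements. Its
increasing enumeration $b=(\beta_0,\dots,\beta_{\ell-1})$ satisfies $\pi(b)=a$
and $\sigma(b)=s$, and each $\beta_r$ is an indiscernible for
$j(D^x)(b\res r)$. Moreover, $b\in j(A)$ for all $A\in W_x$.
\end{lemma}
\begin{proof}
Let $\nu\in s$ be in the block of $\gamma$, and let $m$ be least with
$\nu\le\alpha_m$. Both $\gamma$ and $\overline\delta_m$ exceed $\alpha_m$ and
belong to $H(\nu)\subseteq H(\alpha_m)$. Lemma \ref{lem:ind} applied to $\nu$
gives $\gamma\le\overline\delta_m$, and applied to $\alpha_m$ it gives
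$\overline\delta_m\le\gamma$. So $\gamma=\overline\delta_m$ and $m\in d$. If
$\nu=\alpha_m$, the same lemma gives $\overline D_m=j(\vec U)_\gamma$, so
$m\in d'$.

Conversely, if $m\in d$, then $\overline\delta_m$ is new, so all points of
$j(C)_{\overline\delta_m}$ in $(\alpha_{m-1},\alpha_m]$ belong to $s$. Since
$a\in j(T^u_x)$, it follows that $s$ consists of $x(m)$ indiscernibles for
$j(\vec U)_{\overline\delta_m}$ in $(\alpha_{m-1},\alpha_m)$ for each $m\in d$,
together with those $\alpha_m$ for which $m\in d'$ and $u(m)=1$. This proves all
but the last assertion.

If $A\in W_x$, then in $\overline N$ the statement $\vec\xi\in j(A)$ holds under
the string of $\ell$ quantifiers given by $j(D^x)$. Remove the quantifiers from
left to right. Once $b\res r$ has been substituted, the values of the next
variable that make the rest of the statement true form a set in
$j(D^x)(b\res r)\cap H(b\res r)$, so $\beta_r$ is such a value. After $\ell$
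steps we have $b\in j(A)$.
\end{proof}

Thus $k([f]_{W_x})=j(f)(b)$ defines an elementary embedding
$k:P\to\overline N$ with range $H(b)$, such that $k\circ j_x=j\res V$,
$k(a_x)=a$ and $k(s_x)=s$.

\begin{lemma}\label{lem:rest}
If $B\in j(F)\cap H(b)$, then every new Prikry point outside $s$ belongs to $B$.
\end{lemma}
\begin{proof}
Let $\nu$ be such a point, in the block of $\gamma$. No $\alpha_m$ lies in
$[\nu,\gamma)$. By the definition of $s$, no entry of $b$ lies there either.

Let $r\le\ell$ be least such that $B\cap\gamma=B'\cap\gamma$ for some
$B'\in H(b\res r)$. We claim that all entries of $b\res r$ are below $\nu$.
Otherwise $\beta=\beta_{r-1}\ge\gamma$. Write $B'=g(\beta)$ for a function
$g\in H(b\res(r-1))$. By Lemma \ref{lem:seed}, $\beta$ is an indiscernible for a
measure $E\in H(b\res(r-1))$. By normality there is a set $B''$ such that
$g(\xi)\cap\xi=B''\cap\xi$ for $E$-almost all $\xi$, and by elementarity we can
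take $B''\in H(b\res(r-1))$. Indiscernibility gives
$B'\cap\beta=B''\cap\beta$, contrary to the minimality of $r$.

So $B\cap\gamma\in j(\vec U)_\gamma\cap H(\nu)$, and $\nu\in B$ by
Lemma \ref{lem:ind}(3).
\end{proof}

\begin{proposition}\label{prop:unique}
At most one ultrafilter in $V[G]$ includes $W\cup\{T^u_x\}$.
\end{proposition}
\begin{proof}
Let $X=\dot X_G\subseteq\lambda^n$. For every $(t,A)\in\mathbb P$, the Prikry
property in $P$ gives $B\in j_x(F)$ such that
\[
q=(j_x(t)\cup s_x,\,B)\quad\text{decides}\quad\check a_x\in j_x(\dot X).
\]
As $j_x$ is tame, $(t,A\cap j_x^{-1}[B])$ is a condition below $(t,A)$. By
density we can therefore fix such $t$, $B$ and $q$ with $(t,j_x^{-1}[B])\in G$.
This choice makes no reference to an extension of $W$.

Now let $\overline W$, $j$ and $k$ be as above. We have
\[
j(t)\cup s\ \subseteq\ j(C)\ \subseteq\ j(t)\cup s\cup k(B).
\]
The second inclusion holds for the points of $j[C]$ because
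$j_x[C\setminus t]\subseteq B$, and for the new points by Lemma \ref{lem:rest}.
Hence $k(q)\in j(G)$. By elementarity, $a\in j(X)$ if and only if $q$ decides
its sentence positively. So whether $X\in\overline W$ does not depend on
$\overline W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
By Propositions \ref{prop:exist} and \ref{prop:unique}, $W^u_x$ is the only
ultrafilter including $W\cup\{T^u_x\}$. A filter is the intersection of the
ultrafilters extending it, so (1) follows. The sets $T^u_x$ form a countable
partition of $T\in W$, which gives (2). Proposition \ref{prop:exist} and
Lemma \ref{lem:external} give (3).
\end{proof}

\subsection{Comparison with the recursive definition}\label{sub:recursion}
The classification is now complete, and it remains to match our list with that
of \cite[\S5.1]{BG}. Assume $\Delta\subseteq\kappa\le\delta_0$, and let
$W_m=\Sigma(D_0,\dots,D_{m-1})$. The recursion in \cite{BG} produces extensions
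$\overline W_m$ of $W_m$ and maps $e_m:V_{W_m}\to P_m$. It starts with the
trivial ones at $m=0$ and ends with
$\overline W_n=\Sigma(D_0,\dots,D_{n-1})^u_x$. At step $m$, let $i$ be the
complete iteration of $P_m$, and put $\epsilon=e_m(\delta_m)$ and $E=e_m(D_m)$.
\begin{itemize}
\item If $m\notin d$, let $\tilde D_m=i(E)$ and let $h$ be the identity.
\item If $m\in d$, let $\nu_\xi$ be the critical point in the block of
$i(\epsilon)$ that has exactly $x(m)$ critical points before it in that block.
Let $\tilde D_m$ be principal at $\nu_\xi$ if $m\in d'$ and $u(m)=1$, and let
$\tilde D_m=i_{0\xi}(E)$ otherwise. Let $h$ be the ultrapower embedding by the
$x(m)$th power of $e_m(j_{W_m}(\vec U))_\epsilon$.
\end{itemize}
Then $e_{m+1}=h\circ e_m\res V_{W_{m+1}}$, and $\overline W_{m+1}$ consists of
the sets $A$ with
\begin{equation}\label{eq:section}
\{\mu<i(\epsilon):[\id]_{\overline W_m}{}^\frown\mu\in j_{\overline W_m}(A)\}
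\in D^*,
\end{equation}
where $D^*$ is the $V[G]_{\overline W_m}$-filter on $i(\epsilon)$ generated by
$\tilde D_m$.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The assertion about $i$ was noted after Definition \ref{def:complete}. Suppose
inductively that $\overline W_m$ and $e_m$ are the ultrafilter and factor map
that \S\ref{sub:exist} attaches to $W_m$, $u\res m$ and $x\res m$. Then
\[
e_{m+1}\circ j_{W_{m+1}}=h\circ j_E\circ e_m\circ j_{W_m}
=j_{h(E)}\circ h\circ e_m\circ j_{W_m}.
\]
The right side is the ultrapower by the enlarged sum for $W_{m+1}$, and
$e_{m+1}$ sends $(\delta_0,\dots,\delta_m)$ to the original coordinates of its
seed. So $e_{m+1}$ is our factor map.

Let $D^*$ be \textit{any} $V[G]_{\overline W_m}$-ultrafilter on $i(\epsilon)$
extending $\tilde D_m$. It contains $i(Y)$ for all $Y\in E$. This is clear if
$m\notin d$. If $m\in d$, then $i(Y)\cap\nu_\xi=i_{0\xi}(Y)$ by
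\eqref{eq:above}. In the principal case $\nu_\xi\in i(Y)$, because $i_{0\xi}(E)$
is the measure applied at stage $\xi$. Hence the ultrafilter defined by
\eqref{eq:section} extends $W_{m+1}$.

If $m\in d$, the formula for $C^*$ shows that the Prikry points in the block of
$i(\epsilon)$ above the coordinates of $[\id]_{\overline W_m}$ are exactly the
critical points in that block. Now $\tilde D_m$ concentrates on $\{\nu_\xi\}$ in
the principal case, and on every final segment of $\nu_\xi$ otherwise. So the
ultrafilter defined by \eqref{eq:section} concentrates on tuples satisfying the
clauses of Definition \ref{def:type} for $m$. The clauses for smaller indices
are inherited from $\overline W_m$.

By Proposition \ref{prop:unique}, this ultrafilter is our extension of
$W_{m+1}$. Every subset of $i(\epsilon)$ in $V[G]_{\overline W_m}$ occurs on the
left of \eqref{eq:section}, so $D^*$ is unique. It is therefore the filter
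generated by $\tilde D_m$, and the induction continues.
\end{proof}

\section{Applications}\label{sec:app}
The case $n=1$ recovers the discrete case of Kaplan's theorem \cite{Kaplan}.

\begin{corollary}\label{cor:normal}
A normal measure $E$ on $\epsilon\notin\Delta$ generates a normal measure in
$V[G]$.
\end{corollary}
\begin{proof}
Here $d=\emptyset$, so $E$ generates an $\epsilon$-complete ultrafilter with
seed $i(\epsilon)$. By discreteness $\epsilon\notin j_E(\Delta)$, so all new
members of $j_E(\Delta)$ exceed $\epsilon$. Hence $i(\epsilon)=\epsilon$.
\end{proof}

The next statement is \cite[Lemma 5.6]{BG}, through which the classification is
applied there to the Weak Ultrapower Axiom.

\begin{corollary}
If $\Delta\subseteq\kappa\le\delta_0$ and $d=d'$, then $V[G]_{W^u_x}$ is the
last model of a finite internal iteration of $V[G]$ by normal measures.
\end{corollary}
\begin{proof}
The ultrapower is $N[C^*]$. Changing $u$ leaves $N$ fixed and alters $C^*$ by a
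finite set, so we may assume that $u$ is constantly $1$. In
\S\ref{sub:recursion}, the steps with $m\in d$ are then principal. At the other
steps $\tilde D_m$ generates an internal normal measure, by
Corollary \ref{cor:normal} applied in $j_{\overline W_m}(V)$.
\end{proof}

Finally, the freedom to choose $s$ in Proposition \ref{prop:lift} proves the
conjecture in \cite[\S7]{BG}.

\begin{proposition}
If $\kappa$ is strongly compact and $\Delta$ is an unbounded subset of $\kappa$,
then some $\kappa$-complete ultrafilter on $\kappa$ has uncountably many
$\kappa$-complete extensions in $V[G]$.
\end{proposition}
\begin{proof}
Let $X$ be the set of injections $y:\omega_1\to\kappa$, so $|X|=\kappa$. Any
fewer than $\kappa$ members of $F$ have intersection unbounded in $\kappa$. By
strong compactness, some $\kappa$-complete ultrafilter $Z$ on $X$ contains
$\{y:\rng(y)\subseteq A\setminus\rho\}$ for all $A\in F$ and $\rho<\kappa$. Then
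$j_Z$ is tame, and $[\id]_Z=\langle\mu_\eta:\eta<\omega_1\rangle$ lists distinct
members of $\bigcap_{A\in F}j_Z(A)\setminus\kappa$.

Apply Proposition \ref{prop:lift} with $s=\{\mu_\eta\}$, and derive $Z_\eta$
from the lifted embedding using $i([\id]_Z)$. This is a $\kappa$-complete
extension of $Z$. Since $J[C]=C\subseteq\kappa$ and no $\nu_\xi$ is in the range
of $i$, the set $\{y:y(\zeta)\in C\}$ belongs to $Z_\eta$ exactly when
$\zeta=\eta$. So the $Z_\eta$ are distinct. There are uncountably many of them
in $V[G]$, because $\mathbb P$ adds no reals, by the Prikry property and the
countable completeness of $F$.
\end{proof}

\section{Problems}\label{sec:prob}
All the extensions constructed above come from Proposition \ref{prop:lift}.

\begin{question}
Suppose $\Delta\subseteq\kappa$. Is every $\kappa$-complete extension of a
$\kappa$-complete ultrafilter of $V$ derived from one of the embeddings $J^*$ of
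Proposition \ref{prop:lift}?
\end{question}

\end{document}
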